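\documentclass[a4paper,oneside,leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\DD{\mathcal{D}}
\newcommand\FF{\mathcal{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\TT{\mathcal{T}}
\newcommand\X{\mathfrak{X}}
\newcommand\ii{\imath}
\newcommand\ov{\overline}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{nobs}{Remark}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ej}[teo]{Example}

\title{Stability of split toric foliations by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Velazquez's stability theorems for split foliations and distributions on smooth complete toric varieties. Both follow from the semicontinuity of the ranks of two matrices. We also show that their hypotheses must be imposed in Cox coordinates, and not only on the variety.
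\end{abstract}

\section{Introduction}

Since the work of Jouanolou, irreducible components of spaces of foliations have usually been found by showing that some property survives small deformations. One such property is the splitting of the tangent sheaf into line bundles. Under a condition on the singularities, its stability was proved by Cukierman and Pereira \cite{CP} on projective spaces and by Velazquez \cite{V} on toric varieties. This article gives a simpler proof of these results.

Let $X$ be a smooth complete toric variety of dimension $n$. We write $\DD_q(X,\beta)$ and $\FF_q(X,\beta)$ for the spaces of distributions and of foliations of codimension $q$ and degree $\beta\in\Pic(X)$. As in \cite{V}, the singular set $S(\DD)$ and the Kupka set $K(\DD)$ are subsets of the affine space of Cox coordinates (see Section 2.3). In Section 3.1 we prove:

\begin{teo}\label{t1}
Let $q\geq 1$ and let $\FF\in\FF_q(X,\beta)$ satisfy $\codim(S(\FF)\setminus\ov{K(\FF)})\geq 3$ and
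\[ \TT\FF\simeq\bigoplus_{i=1}^{n-q}\OO_X(\alpha_i),\qquad h^1(X,\OO_X(-\alpha_i))=0\ \text{ for all } i. \]
Then $\TT\FF'\simeq\TT\FF$ for all $\FF'$ in a Zariski neighbourhood of $\FF$ in $\FF_q(X,\beta)$.
\end{teo}

\begin{teo}\label{t2}
Let $q\geq 2$ and let $\DD\in\DD_q(X,\beta)$ satisfy $\codim S(\DD)\geq 3$ and
\[ \TT\DD\simeq\bigoplus_{i=1}^{n-q}\OO_X(\alpha_i),\qquad h^1(X,\OO_X(-\alpha_i))=0\ \text{ for all } i. \]
Then $\TT\DD'\simeq\TT\DD$ for all $\DD'$ in a Zariski neighbourhood of $\DD$ in $\DD_q(X,\beta)$.
\end{teo}

\begin{nobs}
These are Theorems 1 and 2 of \cite{V}, where the first is stated for $q=1$ only. We leave the degree unspecified because the splitting forces $\beta=-\omega_X-\sum\alpha_i$. (In \cite{V} the sum is printed with the opposite sign.)
\end{nobs}

The proofs in \cite{CP} and \cite{V} are infinitesimal. They parametrize the split distributions by tuples of vector fields, compute the Zariski tangent space of the moduli space, and show that the differential of the parametrization reaches all of it. This needs a division lemma for the linearized Pl\"ucker equations and, for Theorem \ref{t1}, a normal form for the derivative $d\omega$ of the defining form, obtained by an induction on Lie brackets.

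Two other approaches are known. Quallbrunn \cite{Q} treats codimension one through the duality of flat families, the flatness of Kupka singularities and the Hilbert--Schaps theorem. The toric version of his argument, given in \cite{V}, assumes $h^1(X,\OO_X(\alpha_i-\alpha_j))=0$. Pereira and dos Santos \cite{PS} prove that local freeness of the tangent sheaf is open in smooth proper families under similar conditions on the singularities, and they already use the Kupka condition in every codimension. Local freeness, however, does not fix the splitting type.

We deform the generators of the tangent sheaf one at a time. The vector fields of a given degree that annihilate a form are the solutions of a finite linear system. This system is the first map of a complex of three vector spaces, which is exact at the given form. Its rank is therefore constant nearby, and its solutions move with the form. No tangent space, Lie bracket or flatness argument is needed. From \cite{CP} we keep the idea of passing from $\omega$ to $d\omega$ and of correcting the generators by a radial field. Codimension three enters through Lemma \ref{div}, a standard argument of the same kind as the de Rham--Saito lemma \cite{S}, which we prove in full.

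Section 3.2 is not needed for the proof. It shows that both theorems become false if the codimensions are measured only in $X$.

\section{Preliminaries}

\subsection{Toric varieties and Cox coordinates}

We recall some notation from \cite[Chapters 5 and 8]{CLS}. Let $D_1,\dots,D_{n+s}$ be the invariant prime divisors of $X$ and fix an isomorphism $\Pic(X)\simeq\ZZ^s$. There is a quotient map $\pi:\CC^{n+s}\setminus Z\to X$ by a free action of $(\CC^*)^s$, with $\codim Z\geq2$. The tangent spaces to its fibres are spanned by the \emph{radial} vector fields $R_1,\dots,R_s$, which generate the action. The ring $P=\CC[x_1,\dots,x_{n+s}]$ is graded by $\deg x_i=[D_i]$, and $P_\alpha=H^0(X,\OO_X(\alpha))$. Hence each $P_\alpha$ is finite dimensional and $P_0=\CC$. We write $\CC(x)$ for the field of fractions of $P$.

Polynomial forms and vector fields are graded by $\deg dx_i=[D_i]$ and $\deg\frac{\partial}{\partial x_i}=-[D_i]$. The Euler sequence
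\[ 0\longrightarrow\OO_X^{\oplus s}\longrightarrow\bigoplus_{i=1}^{n+s}\OO_X(D_i)\longrightarrow\TT X\longrightarrow0 \]
shows that a polynomial vector field of degree $-\alpha$ induces a morphism $\OO_X(\alpha)\to\TT X$. Every such morphism arises in this way if $h^1(X,\OO_X(-\alpha))=0$.

The sections of $\Omega^q_X(\beta)$ are the polynomial $q$-forms of degree $\beta=(c_1,\dots,c_s)$ annihilated by all the $R_k$. Suppose that $q\geq1$ and that there is a nonzero section. Any of its terms $x^m dx_J$ gives a nonconstant monomial $x^m\prod_{j\in J}x_j\in P_\beta$, so some $c_k$ is nonzero. Put $E=R_k/c_k$. By Cartan's formula and homogeneity,
\begin{equation}\label{euler}
\ii_E\,d\omega=\mathcal L_E\,\omega=\omega\qquad\text{for all }\omega\in H^0(X,\Omega_X^q(\beta)).
\end{equation}

\subsection{Preliminaries on polynomial matrices}

The rank of a matrix with entries in $P$ is its rank over $\CC(x)$. We consider two conditions on a matrix $A$ of rank $p$:
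\begin{itemize}
\item[(a)] the set of common zeros of its $p\times p$ minors is empty or has codimension at least $3$;
\item[(b)] $\ker A$ is a direct summand of some free $P$-module.
\end{itemize}
Recall that a proper ideal of $P$ of height at least $3$ contains a regular sequence of length $3$, because $P$ is Cohen--Macaulay \cite[Section 18.2]{E}.

\begin{lema}\label{div}
Let $A:V\to W$ be a map of free $P$-modules of finite rank satisfying \textup{(a)} and \textup{(b)}. If $w\in W$ is a $\CC(x)$-linear combination of the columns of $A$, then $w\in A(V)$.
\end{lema}

\begin{proof}
Let $I$ be the ideal of $p\times p$ minors of $A$. Cramer's rule gives $Iw\subseteq A(V)$, so we may assume $I\neq P$. By (a), $I$ contains a regular sequence $f_1,f_2,f_3$. Write $f_iw=Av_i$. The elements $k_{ij}=f_iv_j-f_jv_i$ lie in $M=\ker A$ and satisfy
\[ f_3k_{12}=f_2k_{13}-f_1k_{23}. \]
By (b), multiplication by $f_3$ is injective on $M/(f_1,f_2)M$. Hence $k_{12}=f_1u_2-f_2u_1$ for some $u_1,u_2\in M$, that is,
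\[ f_1(v_2-u_2)=f_2(v_1-u_1). \]
As $f_1$ and $f_2$ are coprime, $v_1-u_1=f_1v$ for some $v\in V$. Then $f_1Av=Av_1=f_1w$, and so $Av=w$.
\end{proof}

\begin{lema}\label{move}
Let $V,W$ be graded free $P$-modules of finite rank and let $T$ be a variety, possibly reducible. Let $A_t:V\to W$ be homogeneous maps, all of degree $\beta$ and rank $p$, depending regularly on $t\in T$. Suppose that $A_o$ satisfies \textup{(a)} and \textup{(b)} for some $o\in T$. Then every $v_o\in V_\alpha\cap\ker A_o$ extends to a regular family $v_t\in V_\alpha\cap\ker A_t$ on a Zariski neighbourhood of $o$.
\end{lema}

\begin{proof}
Let $a_t$ be the restriction of $A_t$ to $V_\alpha$. For $w\in W_{\alpha+\beta}$, let $b_t(w)$ be the list of those $(p+1)\times(p+1)$ minors of the augmented matrix $(A_t\,|\,w)$ that involve the last column. It is linear in $w$, and it vanishes exactly when $w$ is a $\CC(x)$-linear combination of the columns of $A_t$. These minors have bounded degree, so we obtain a complex of finite dimensional vector spaces
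\[ V_\alpha\xrightarrow{\ a_t\ }W_{\alpha+\beta}\xrightarrow{\ b_t\ }\CC^N \]
depending regularly on $t$. By Lemma \ref{div} it is exact for $t=o$. Therefore
\[ \rk a_t+\rk b_t\ \leq\ \dim W_{\alpha+\beta}\ =\ \rk a_o+\rk b_o . \]
On a Zariski neighbourhood of $o$ we also have $\rk a_t\geq\rk a_o$ and $\rk b_t\geq\rk b_o$. There $\rk a_t$ is constant, so the spaces $\ker a_t$ form a vector bundle. Take a local section through $v_o$.
\end{proof}

\subsection{Distributions and foliations}

For a polynomial $p$-form $\theta$, let $S(\theta)\subseteq\CC^{n+s}$ be its zero set and let $\ker\theta$ be the module of polynomial vector fields $v$ with $\ii_v\theta=0$. A nonzero form $\theta$ is \emph{decomposable} if it is a product $\theta_1\wedge\dots\wedge\theta_p$ of rational $1$-forms, or equivalently if it satisfies the Pl\"ucker equations. In that case the map $v\mapsto\ii_v\theta$ has rank $p$. A decomposable form is \emph{integrable} if $\theta_j\wedge d\theta=0$ for all $j$. Completing the $\theta_j$ to a basis over $\CC(x)$, we see that this means $d\theta=\gamma\wedge\theta$ for a rational $1$-form $\gamma$.

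The variety $\DD_q(X,\beta)\subseteq\PP H^0(X,\Omega^q_X(\beta))$ consists of the classes $\DD=[\omega]$ of decomposable forms with $\codim S(\omega)\geq2$. The integrable ones make up $\FF_q(X,\beta)$. We put
\[ S(\DD)=S(\omega),\qquad K(\DD)=S(\omega)\setminus S(d\omega). \]
The tangent sheaf $\TT\DD$ is the kernel of the contraction $\TT X\to\Omega_X^{q-1}(\beta)$ with $\omega$, and is therefore reflexive. Since the coefficients of $\omega$ have no common factor,
\begin{equation}\label{poly}
\text{if $h\in\CC(x)$ and $h\omega$ is a polynomial form, then $h\in P$.}
\end{equation}

The next lemma is the usual description of split distributions by vector fields; compare \cite[Section 2.3]{V}. We abbreviate
\[ \ii_\X\ii_R\Omega=\ii_{\X_1}\cdots\ii_{\X_{n-q}}\ii_{R_1}\cdots\ii_{R_s}(dx_1\wedge\dots\wedge dx_{n+s}). \]

\begin{lema}\label{split}
Let $\DD=[\omega]\in\DD_q(X,\beta)$ and let $\X_i\in\ker\omega$ have degree $-\alpha_i$, for $1\leq i\leq n-q$. Then $\ii_\X\ii_R\Omega=h\omega$ with $h\in P_\delta$, where $\delta=-\omega_X-\sum\alpha_i-\beta$. The induced morphism $\varphi:\bigoplus\OO_X(\alpha_i)\to\TT\DD$ is an isomorphism if and only if $h\in\CC^*$. In that case $\ker\omega$ is free.
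\end{lema}

\begin{proof}
If the $n+s-q$ fields $\X_i,R_k$ are dependent over $\CC(x)$, take $h=0$. Otherwise the rational $q$-forms that they annihilate form a line, which contains both $\omega$ and $\ii_\X\ii_R\Omega$. This gives $h$. It lies in $P_\delta$ by \eqref{poly} and a comparison of degrees.

Let $x\notin Z\cup S(\omega)$. The fibre of $\TT\DD$ at $\pi(x)$ is $\ker\omega(x)$ modulo the $R_k(x)$. Thus $\varphi$ is an isomorphism at $\pi(x)$ if and only if $h(x)\neq0$. The equivalence follows because $Z\cup S(\omega)$ has codimension at least $2$. Indeed, a polynomial with no zeros outside such a set is constant, and a morphism of reflexive sheaves on a smooth variety that is an isomorphism outside such a set is an isomorphism.

If $h\in\CC^*$, the fields $\X_i,R_k$ are independent at every point outside $S(\omega)$. Any $v\in\ker\omega$ is a combination of them with rational coefficients. These coefficients are regular outside $S(\omega)$, and hence polynomial. So the fields are a basis of $\ker\omega$.
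\end{proof}

\begin{lema}\label{dw}
Let $[\omega]\in\FF_q(X,\beta)$. Then $d\omega$ is nonzero and decomposable, and $\ker\omega=\ker d\omega\oplus P\cdot E$ as graded modules.
\end{lema}

\begin{proof}
We have $d\omega=\gamma\wedge\omega$, and $d\omega\neq0$ by \eqref{euler}. The same formula gives $\ii_v\omega=-\ii_E\ii_vd\omega$ and $\ii_{fE}\,d\omega=f\omega$. Hence $\ker d\omega\subseteq\ker\omega$ and $\ker d\omega\cap P\cdot E=0$. If $v\in\ker\omega$, then $\ii_vd\omega=\gamma(v)\,\omega$. So $\gamma(v)\in P$ by \eqref{poly}, and $v-\gamma(v)E\in\ker d\omega$. Both summands are graded, since $d\omega$ and $E$ are homogeneous.
\end{proof}

\section{Stability}

\subsection{Split foliations and distributions}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Let $[\omega]$ be the given foliation or distribution. Choose a linear function on $H^0(X,\Omega^q_X(\beta))$ with value $1$ at $\omega$. Normalizing by it, we identify a Zariski neighbourhood of $[\omega]$ in $\FF_q(X,\beta)$, respectively $\DD_q(X,\beta)$, with a variety $T$ of forms. For $\omega'\in T$ put
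\[
\begin{array}{lll}
\theta'=d\omega', & p=q+1 & \text{in Theorem \ref{t1}},\\
\theta'=\omega', & p=q & \text{in Theorem \ref{t2}},
\end{array}
\]
and let $\theta$ be the form attached to $\omega$. Each $\theta'$ is a nonzero decomposable $p$-form, by Lemma \ref{dw} in the first case. So the maps $A_{\omega'}:v\mapsto\ii_v\theta'$ all have degree $\beta$ and rank $p$. We check that $A_\omega$ satisfies (a) and (b).

\smallskip
\emph{Condition} (a). Write $\theta=\sum\theta_Jdx_J$. For a fixed $J$, the columns $\frac{\partial}{\partial x_j}$ and the rows $dx_{J\setminus\{j\}}$ with $j\in J$ form a diagonal submatrix of $A_\omega$, with determinant $\pm\theta_J^{\,p}$. It is thus enough to see that $\codim S(\theta)\geq3$. In Theorem \ref{t2} this is the hypothesis. In Theorem \ref{t1} we have $S(d\omega)\subseteq S(\omega)$ by \eqref{euler}, so
\[ S(d\omega)=S(\FF)\setminus K(\FF)=\big(S(\FF)\setminus\ov{K(\FF)}\big)\cup\big(\ov{K(\FF)}\setminus K(\FF)\big). \]
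The first set on the right has codimension at least $3$ by hypothesis. So does the second, because $K(\FF)$ is locally closed of codimension at least $2$.

\smallskip
\emph{Condition} (b). Since $h^1(X,\OO_X(-\alpha_i))=0$, the given splitting is induced by polynomial fields $\X_i\in\ker\omega$ of degree $-\alpha_i$. By Lemma \ref{split}, the module $\ker\omega$ is free, $\ii_\X\ii_R\Omega\neq0$ and $\delta=0$. In Theorem \ref{t2} we have $\ker\theta=\ker\omega$. In Theorem \ref{t1}, $\ker\theta$ is a direct summand of $\ker\omega$ by Lemma \ref{dw}. So (b) holds in both cases.

\smallskip
We may assume that $\X_i\in\ker\theta$. Indeed, in Theorem \ref{t1} we replace $\X_i$ by its component in $\ker d\omega$. This changes it by a multiple of the radial field $E$, and affects neither its degree nor $\ii_\X\ii_R\Omega$.

By Lemma \ref{move}, the $\X_i$ extend to fields $\X_i'\in\ker\theta'\subseteq\ker\omega'$ of degree $-\alpha_i$, depending regularly on $\omega'$ in a Zariski neighbourhood of $\omega$. Shrink this neighbourhood so that $\ii_{\X'}\ii_R\Omega\neq0$ on it. By Lemma \ref{split}, $\ii_{\X'}\ii_R\Omega=h'\omega'$ with $0\neq h'\in P_0=\CC$. By the same lemma, the tangent sheaf of $[\omega']$ is isomorphic to $\bigoplus\OO_X(\alpha_i)$.
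\end{proof}

\begin{obs}
The vanishing of $h^1(X,\OO_X(-\alpha_i))$ served only to produce the polynomial fields $\X_i$. If $\omega=\ii_\X\ii_R\Omega$ is given, it can be dropped, and every nearby form has an expression of the same kind with fields of the same degrees. This is the variant that \cite{V} applies to linear pullbacks.
\end{obs}

\subsection{The hypotheses on the singular set}

If $\codim Z\geq3$, as for $\PP^n$ with $n\geq2$, it makes no difference whether the codimensions in the theorems are measured in $\CC^{n+s}$ or in $X$. In general it does.

Let $X=\PP^1\times\PP^m$ with $m\geq3$ and coordinates $(z_0,z_1;y_0,\dots,y_m)$. For $\eps\in\CC$ put
\[ f=z_0y_0+z_1y_1,\qquad g=z_0(y_1+\eps y_3)+z_1y_2 . \]
These forms define a surjection $\OO_{\PP^1}^{\oplus4}\to\OO_{\PP^1}(1)^{\oplus2}$. Its kernel $N_\eps$ is a subbundle of $\OO_{\PP^1}^{\oplus 4}$ of rank $2$ and degree $-2$, which has a nonzero section exactly when $\eps=0$. Hence
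\[ N_0\simeq\OO\oplus\OO(-2),\qquad N_\eps\simeq\OO(-1)^{\oplus2}\quad\text{for }\eps\neq0. \]
Over each standard chart of $\PP^1$, with coordinate $z$, the forms $f,g$ are part of a system of linear coordinates on the fibres $\PP^m$. We compute in these coordinates.

\begin{ej}
Let $m=4$ and $\omega_\eps=\ii_{R_1}\ii_{R_2}(dz_0\wedge dz_1\wedge df\wedge dg\wedge dy_4)$. The leaves of this foliation of codimension $3$ are the planes in each fibre $\PP^4$ that contain the line $f=g=y_4=0$. Its singular set in $X$ is the union of these lines and has codimension $3$. Its tangent sheaf is $N_\eps\boxtimes\OO(1)$, which for $\eps=0$ is $\OO(0,1)\oplus\OO(-2,1)$.
\end{ej}

\begin{ej}
Let $m=3$, let $c$ and $\ell$ be general forms in $z_0,z_1$ of degrees $3$ and $1$, and put
\[ \omega_\eps=c\,(f\,dg-g\,df)+\ell fg\,(z_0dz_1-z_1dz_0). \]
This form has no divisorial zeros and $\omega_\eps/(cfg)$ is closed, so it defines a foliation $\FF_\eps$ of codimension $1$. In a chart,
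\[ d\omega_\eps=2c\,df\wedge dg+(c'-\ell)f\,dz\wedge dg-(c'+\ell)g\,dz\wedge df . \]
Thus the non-Kupka singular set in $X$ is $\{c=f=g=0\}$, of codimension $3$.

The $\frac{\partial}{\partial z}$-component of a tangent field is divisible by $c$, and $c\frac{\partial}{\partial z}+\ell f\frac{\partial}{\partial f}$ is tangent. The vertical tangent fields are those that annihilate $f\,dg-g\,df$. Projection to $\TT\PP^1$ therefore gives an exact sequence
\[ 0\longrightarrow N_\eps\boxtimes\OO(1)\longrightarrow\TT\FF_\eps\longrightarrow\OO(-1,0)\longrightarrow0 . \]
It splits, because $H^1(X,N_\eps(1)\boxtimes\OO(1))=0$.
\end{ej}

In both examples the summands for $\eps=0$ satisfy $h^1(X,\OO_X(-\alpha_i))=0$, by the K\"unneth formula. Yet restriction to $\PP^1\times\{y\}$ shows that the tangent sheaf for $\eps\neq0$ is not isomorphic to the one for $\eps=0$. Theorems \ref{t1} and \ref{t2} do not apply, since $\omega_0$ and $d\omega_0$ vanish on the component $\{z_0=z_1=0\}$ of $Z$, which has codimension $2$.

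\end{document}
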